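\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qed}{\hfill \ensuremath{\square}}
\newcommand{\pf}{\noindent {\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\hg}{\widehat{\nabla}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\GO}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On coated inclusions neutral to shear strain fields}
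\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coated inclusion is neutral to a uniform strain field if inserting it leaves the field outside unchanged. Concentric balls can be neutral to the bulk field but not to shear fields, and it has been an open question whether a core and a shell of other shapes can do better. We prove that in three and higher dimensions no coated inclusion of isotropic materials is neutral to all shear fields, except in the trivial case where the core, the shell and the matrix have the same shear modulus. The shapes are arbitrary and no condition is imposed on the moduli. In two dimensions we prove the same unless a certain ratio of the moduli lies in $[-1/2,0)$, and for each shape at most one value of this ratio is left undecided.
\end{abstract}

\section{Introduction}

A foreign body placed in a uniformly loaded matrix normally reveals itself by the disturbance it causes. A suitable coating can sometimes cancel this disturbance exactly, and the coated body is then called a neutral inclusion. The idea goes back to Mansfield's reinforced holes \cite{Ma}.

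The basic example comes from conductivity. Let $D \subset \GO$ be concentric balls in $\Rbb^d$, and let $\sigma_c$, $\sigma_s$ and $\sigma_m$ be the conductivities of the core $D$, the shell $\GO\setminus\ol D$ and the matrix $\Rbb^d\setminus\ol\GO$. If
$$
\frac{\sigma_m-\sigma_s}{\sigma_m+(d-1)\sigma_s}=\frac{|D|}{|\GO|}\,\frac{\sigma_c-\sigma_s}{\sigma_c+(d-1)\sigma_s},
$$
then no uniform field is disturbed outside $\GO$. Filling space with scaled copies of the coated ball produces a composite whose effective conductivity is exactly $\sigma_m$ and attains a Hashin--Shtrikman bound \cite{HS}. See \cite{milton} for the role of such assemblages in the theory of composites, and \cite{AKLL} for the use of neutral coatings in cloaking.

For conductivity the shapes with this property are known. A coated inclusion neutral to all uniform fields consists of confocal ellipsoids, and of concentric balls if the matrix is isotropic. In two dimensions this is due to Milton and Serkov \cite{MS} for insulating or perfectly conducting cores, and to Kang and Lee \cite{KL} in general. Kang, Lee and Sakaguchi \cite{KLS} treated isotropic matrices in three dimensions when $\sigma_c>\sigma_s$, and Ji, Kang and Lee \cite{JKL} recently proved the full statement in every dimension.

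This paper deals with linear elasticity in $\Rbb^d$, $d\ge2$. By a \emph{coated inclusion} $(\GO,D)$ we mean a pair of bounded Lipschitz domains (connected open sets) such that $\ol D\subset\GO$ and the shell $\GO\setminus\ol D$ is connected. The core, the shell and the matrix have positive shear and bulk moduli $(\mu_c,\kappa_c)$, $(\mu_s,\kappa_s)$ and $(\mu_m,\kappa_m)$. The corresponding elasticity tensors $\Cbb_c$, $\Cbb_s$, $\Cbb_m$ act on symmetric matrices by
$$
E\mapsto 2\mu E+\lambda(\tr E)I,\qquad \lambda=\kappa-\frac{2\mu}{d}.
$$
Let $\Cbb$ be the piecewise constant tensor with these three values, and let $\hg u=\frac12(\nabla u+\nabla u^T)$. The inclusion is \emph{neutral} to the uniform strain $E$ if there is $u\in H^1_{\rm loc}(\Rbb^d)$ such that
\begin{equation}\label{main}
\begin{cases}
\dv \Cbb\hg u=0 &\text{in }\Rbb^d,\\
u(x)=Ex &\text{in }\Rbb^d\setminus\ol\GO .
\end{cases}
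\end{equation}
The bulk field is $E=I$. The \emph{shear fields} are the elements of the space $\Sbb$ of symmetric matrices with zero trace.

Concentric balls and disks are neutral to the bulk field for a suitable $\kappa_m$ \cite{hashin,HR}. Kang \cite{kang} proved that in two dimensions there are no other such shapes, under some conditions on the moduli. Shear behaves differently. The disturbance produced by a coated ball under shear has two independent terms, and Christensen and Lo \cite{CL} chose $\mu_m$ to remove the leading one. The other term survives; see Norris and Parnell \cite{NP} for disks. Circular inclusions neutral to shear have been obtained by changing the nature of the coating, using an anisotropic shell \cite{NP} or several shells \cite{fielding}. Similarly, the Hashin--Shtrikman bounds on the shear modulus were shown to be optimal by means of laminates \cite{FM} rather than assemblages. Kang \cite{kang} asked whether there is a coated inclusion, of any shape, which is neutral to shear fields.

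If $\mu_c=\mu_s=\mu_m$, then $u(x)=Ex$ solves \eqref{main} for every $E\in\Sbb$, whatever the shapes are. Our main theorem says that in three and higher dimensions this is the only way to be neutral to all shear fields.

\begin{thm}\label{thm:main}
Let $d\ge3$. A coated inclusion $(\GO,D)$ in $\Rbb^d$ is neutral to all shear fields if and only if $\mu_c=\mu_s=\mu_m$.
\end{thm}

In two dimensions we obtain the same conclusion outside an explicit range of moduli.

\begin{thm}\label{thm:two}
Let $d=2$. Suppose that $(\GO,D)$ is neutral to all shear fields and that $\mu_c$, $\mu_s$, $\mu_m$ are not all equal. Then $\mu_c\ne\mu_s$, the number
\begin{equation}\label{s}
s:=\frac{\kappa_c^{-1}-\kappa_s^{-1}}{\mu_c^{-1}-\mu_s^{-1}}
\end{equation}
satisfies $-1/2\le s<0$, and $s$ is determined by $\GO$ and $D$ alone. In particular, the conclusion of Theorem \ref{thm:main} holds in two dimensions if $(\mu_c-\mu_s)(\kappa_c-\kappa_s)\ge0$.
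\end{thm}

The proof of Theorem \ref{thm:main} also shows that confocal ellipsoids in an anisotropic matrix have no counterpart in elasticity.

\begin{thm}\label{thm:aniso}
Let $d\ge3$ and $\mu_c\ne\mu_s$. There is no constant elasticity tensor $\Cbb_m$, isotropic or not, for which $(\GO,D)$ is neutral to all uniform strains.
\end{thm}

Theorem \ref{thm:main} assumes nothing about the response to the bulk field, and the moduli need not be ordered in any way. Its proof uses only $\mu_c,\kappa_c\ge0$, so it also applies to reinforced holes. We do not know whether the case left open by Theorem \ref{thm:two} can occur.

The theorems concern neutrality to the whole space $\Sbb$. We do not settle whether an inclusion of general shape can be neutral to a single shear field. For symmetric inclusions, however, one field is enough, because the strains to which $(\GO,D)$ is neutral form a linear space invariant under the symmetries of $(\GO,D)$. For example, unless $\mu_c=\mu_s=\mu_m$, an inclusion in $\Rbb^3$ with icosahedral symmetry is not neutral to any nonzero shear field.

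The main difficulty is to prove that the strain in the core is uniform. In optimal design such uniformity follows from optimality, and Allaire and Aubry \cite{AA} used optimality conditions to exclude simple planar microstructures under shear. Here no extremal property is assumed. Instead, we combine the solutions for all shear fields into one tensor field of order three, and show that for $d\ge3$ its trace satisfies an identity of conductivity type. The apparent conductivity in this identity can be negative, and that case requires a separate estimate. We borrow the use of unique continuation in the shell from \cite{kang}, and the maximum principle argument in section \ref{sec:core} from \cite{JKL}. Null Lagrangians are used in the spirit of the translation method \cite{milton}.

The paper is arranged as follows. Section \ref{sec:shell} describes the solutions in the shell. In section \ref{sec:core} we reduce the problem to the core and show that a certain vector field $p$ cannot be constant there. In section \ref{sec:three} we prove that $p$ must be constant if $d\ge3$, which gives Theorems \ref{thm:main} and \ref{thm:aniso}. Theorem \ref{thm:two} is proved in section \ref{sec:two}.

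\section{Properties of the solutions in the shell}\label{sec:shell}

We sum over repeated indices, write $(\nabla u)_{ij}=\p_ju_i$ and $A:B=A_{ij}B_{ij}$, and take the divergence of a matrix field row by row. A compactly supported matrix field with zero divergence has zero integral, as one sees by testing with linear fields. The set $D^e:=\Rbb^d\setminus\ol D$ is connected, since each of its components meets the shell. Dividing all moduli by $\mu_s$, we assume from now on that $\mu_s=1$, and we put
$$
\theta:=\frac{\lambda_s+1}{\lambda_s+2}\in(0,1).
$$

Suppose that $(\GO,D)$ is neutral to $E$, and let $v=u-Ex$ and $A=(\Cbb_m-\Cbb_s)E$. Then $v\in H^1(\Rbb^d)$ vanishes outside $\GO$, and \eqref{main} becomes
\begin{equation}\label{veq}
\dv\Big[\Cbb_s\hg v+\chi_D(\Cbb_c-\Cbb_s)(E+\hg v)-\chi_\GO A\Big]=0\quad\text{in }\Rbb^d,
\end{equation}
where $\chi$ denotes the characteristic function. It is convenient to label the solutions by $A$ rather than by $E$. All three theorems will be deduced by examining the following condition.

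\begin{itemize}
\item[(N)] $\mu_c\ne1$, and for each $A\in\Sbb$ there are a symmetric matrix $E=E_A$ and a field $v=v_A\in H^1(\Rbb^d)$, both linear in $A$, such that $v_A=0$ outside $\GO$ and \eqref{veq} holds.
\end{itemize}

\begin{lem}\label{lem:N}
Condition {\rm (N)} holds in each of the following cases.
\begin{itemize}
\item[(i)] $\Cbb_m$ is isotropic, $(\GO,D)$ is neutral to all shear fields, and $\mu_c,\mu_s,\mu_m$ are not all equal.
\item[(ii)] $\Cbb_m$ is arbitrary, $(\GO,D)$ is neutral to all uniform strains, and $\mu_c\ne\mu_s$.
\end{itemize}
\end{lem}

\pf The field in brackets in \eqref{veq} has zero integral, and so does $\hg v$. Thus
\begin{equation}\label{mean}
(\Cbb_c-\Cbb_s)\int_D(E+\hg v)\,dx=|\GO|\,(\Cbb_m-\Cbb_s)E .
\end{equation}
If $(\Cbb_m-\Cbb_s)E=0$, then $v$ solves the Lam\'e system in $D^e$. It is therefore real analytic there, and hence zero. So $\int_D\nabla v\,dx=0$, and \eqref{mean} gives $(\Cbb_c-\Cbb_s)E=0$.

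In case (i) this shows that $\mu_m=\mu_s$ implies $\mu_c=\mu_s$. The converse follows from the trace-free part of \eqref{mean}. So $\mu_c$ and $\mu_m$ both differ from $\mu_s$, and $\Cbb_m-\Cbb_s$ maps $\Sbb$ onto $\Sbb$. In case (ii) we have shown that the range and the kernel of $\Cbb_m-\Cbb_s$ are contained in those of $\Cbb_c-\Cbb_s$. By counting dimensions the two ranges coincide, so they contain $\Sbb$. In both cases we choose $E_A$ and $v_A$ for $A$ in a basis of $\Sbb$ and extend linearly. \qed

\medskip

A tensor is called symmetric if it is invariant under all permutations of its indices. For a symmetric tensor $T=(T_{ijk})$ and $A\in\Sbb$, define the vectors
$$
(\tr T)_i=T_{ijj},\qquad (T:A)_i=T_{ijk}A_{jk},\qquad L_AT=A\tr T-\theta\,T:A .
$$
The aim of this section is the following proposition.

\begin{prop}\label{prop:shell}
Assume {\rm (N)}. There is a symmetric tensor field $\wt T=(\wt T_{ijk})\in H^1(D^e)$ such that
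\begin{itemize}
\item[(i)] $\wt T=0$ outside $\GO$, the tensor $(\p_l\wt T_{ijk})$ is symmetric, and $\dv(\tr\wt T)=\chi_\GO$ in $D^e$;
\item[(ii)] $v_A=L_A\wt T$ in $D^e$ for all $A\in\Sbb$.
\end{itemize}
Moreover, $\wt T$ depends only on $\GO$ and $D$.
\end{prop}

We need a few algebraic identities. The symbol $\sum_A$ always stands for the sum over an orthonormal basis of $\Sbb$, so that
\begin{equation}\label{sum}
\sum_AA_{ij}A_{kl}=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\frac1d\delta_{ij}\delta_{kl},
\qquad \sum_AA^2=\Big(\frac{d+1}2-\frac1d\Big)I .
\end{equation}
For symmetric $T$ it follows that
\begin{equation}\label{sumT}
\sum_AA_{jk}(T:A)_i=T_{ijk}-\frac1d\delta_{jk}(\tr T)_i,\qquad \sum_AA\,(T:A)=\Big(1-\frac1d\Big)\tr T,
\end{equation}
and hence
\begin{equation}\label{gamma}
\sum_AA\,L_AT=\gamma\tr T,\qquad \gamma:=\frac{d+1}2-\frac1d-\theta\Big(1-\frac1d\Big)>0 .
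\end{equation}

\medskip
\noindent{\sl Proof of Proposition \ref{prop:shell}}.
Let $L$ send a symmetric tensor $T$ to the linear map $A\mapsto L_AT$ from $\Sbb$ to $\Rbb^d$. It is injective. Indeed, if $LT=0$, then $\tr T=0$ by \eqref{gamma}, so $T:A=0$ for all $A\in\Sbb$, and $T=0$ by \eqref{sumT}.

Choose $H\in H^4_{\rm loc}(\Rbb^d)$ with $\Delta^2H=\chi_\GO$, and let
$$
v_A^0:=L_A\nabla^3H=A\nabla\Delta H-\theta\nabla(A:\nabla^2H).
$$
Since $\dv\Cbb_s\hg=\Delta+(\lambda_s+1)\nabla\dv$ and $(\lambda_s+1)(1-\theta)=\theta$, we have $\dv\Cbb_s\hg v^0_A=A\nabla\chi_\GO$. By \eqref{veq}, $v_A-v_A^0$ solves the Lam\'e system in $D^e$, so it is real analytic there.

Regard $v(x)$ as the linear map $A\mapsto v_A(x)$, and likewise $v^0(x)$. If $\ell$ is a linear functional vanishing on the range of $L$, then $\ell(v)=\ell(v-v^0)$ is real analytic in $D^e$ and vanishes outside $\GO$. So it vanishes in $D^e$. Thus $v=L\wt T$ for a unique symmetric $\wt T\in H^1(D^e)$. This field vanishes outside $\GO$, and $\wt T-\nabla^3H$ is real analytic in $D^e$. The functions $\p_l\wt T_{ijk}-\p_k\wt T_{ijl}$ and $\dv(\tr\wt T)-\chi_\GO$ are then real analytic in $D^e$ and vanish outside $\GO$. This proves (i) and (ii).

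Finally, let $S$ be the difference of two symmetric fields satisfying (i). Then $\Delta\tr S=\nabla\dv\tr S=0$ and $\Delta S_{ijk}=\p_i\p_j(\tr S)_k$ in $D^e$. Unique continuation gives first $\tr S=0$ and then $S=0$. \qed

\section{Properties of the solutions in the core}\label{sec:core}

We assume (N) throughout this section. Extend $\wt T$ harmonically to $D$, component by component. The result is a symmetric field in $H^1(\Rbb^d)$ with compact support. The constant tensor
$$
K_{ijkl}:=\frac1{|D|}\int_D\p_l\wt T_{ijk}\,dx=-\frac1{|D|}\int_{D^e}\p_l\wt T_{ijk}\,dx
$$
is symmetric by Proposition \ref{prop:shell}. With $(Kx)_{ijk}=K_{ijkl}x_l$, we define in $\Rbb^d$
$$
T:=\wt T-Kx,\qquad p:=\tr T,\qquad \xi_A:=T:A,\qquad u_A:=v_A-L_A(Kx).
$$
Then $T$ is harmonic in $D$ and depends only on $\GO$ and $D$. We also have
\begin{equation}\label{trace}
u_A=Ap-\theta\xi_A\quad\text{in }D^e\text{ and on }\p D,
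\end{equation}
and
\begin{equation}\label{zeromean}
\int_D\nabla T\,dx=0,\qquad\int_D\nabla u_A\,dx=0 .
\end{equation}
In this section we prove the following proposition.

\begin{prop}\label{prop:core}
If $d\ge2$ and {\rm (N)} holds, then $p$ is not constant in $D$.
\end{prop}

\subsection{An identity in the core and a lemma}

For a vector field $u$ let $\Mcal u:=\nabla u^T-(\dv u)I$. This matrix field always has zero divergence. For vector fields $u,\phi\in H^1(D)$, define the symmetric bilinear forms
$$
\Ecal(u,\phi):=\int_D\nabla u:\nabla\phi\,dx,\qquad
\Ecal_c(u,\phi):=\int_D\Cbb_c\hg u:\hg\phi\,dx,
$$
$$
\Ncal(u,\phi):=-\int_D\Mcal u:\nabla\phi\,dx=\int_D\big(\dv u\,\dv\phi-\nabla u^T:\nabla\phi\big)\,dx .
$$
The form $\Ecal_c$ is nonnegative. The form $\Ncal$ is a null Lagrangian: it depends only on the boundary values of its arguments. If $\phi$ is harmonic, then $\Ecal(u,\phi)$ depends on $u$ only through its boundary values.

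\begin{lem}\label{lem:id}
For all $A\in\Sbb$ and all vector fields $\phi\in H^1(D)$,
\begin{equation}\label{id}
\Ecal_c(u_A,\phi)+\Ncal(Ap,\phi)+\Ncal(p,A\phi)-2\theta\,\Ncal(\xi_A,\phi)=0 .
\end{equation}
\end{lem}

\pf The matrix field
$$
\Theta_A:=\Mcal(Ap)+A\,\Mcal p-2\theta\,\Mcal\xi_A
$$
has zero divergence in $\Rbb^d$. In the shell, $\nabla p$ and $\nabla\xi_A$ are symmetric, $\dv\xi_A=A:\nabla p$, and $\dv p$ is constant. Since $\lambda_s(1-\theta)=2\theta-1$, we obtain from \eqref{trace} that in the shell
$$
\Cbb_s\hg u_A=A\nabla p+(\nabla p)A-2\theta\nabla\xi_A+(2\theta-1)(A:\nabla p)I=\Theta_A+(\dv p)A .
$$
Now subtract $\Theta_A$ and a suitable constant matrix from the field in brackets in \eqref{veq}. We find that, for some constant matrix $F_A$, the field
$$
\chi_D\big(\Cbb_c\hg u_A-\Theta_A+F_A\big)
$$
has zero divergence in $\GO$, and hence in $\Rbb^d$. Its integral vanishes, so $F_A=0$ by \eqref{zeromean}. Testing with an $H^1$ extension of $\phi$ gives \eqref{id}. \qed

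\medskip

The form $\Ncal$ has no sign. The next lemma gives a way to control it on fields which behave like gradients along $\p D$. We call a vector field $\xi\in H^1(D)$ \emph{admissible} if there is a compactly supported $\wt\xi\in H^1(\Rbb^d)$ such that
$$
\nabla\wt\xi-\nabla\wt\xi^{\,T}=\chi_D(\nabla\xi-\nabla\xi^T).
$$
Since $K$ is symmetric, $p$ and $\xi_A$ are admissible: take $\wt\xi=\tr\wt T$ and $\wt\xi=\wt T:A$.

Let $\Hcal$ be the space of vector fields $h\in H^1(D)$ such that $\nabla h$ takes values in $\Sbb$. Such fields are harmonic, and
\begin{equation}\label{onH}
\Ncal(u,h)=-\Ecal(u,h),\qquad\Ecal_c(u,h)=2\mu_c\Ecal(u,h)\qquad(u\in H^1(D),\ h\in\Hcal).
\end{equation}
We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of matrix fields in $L^2(\Rbb^d)$. Let $\Pcal$ be the orthogonal projection onto gradients in this space. It acts row by row, so it commutes with left multiplication by constant matrices. Define
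\begin{equation}\label{G}
G\xi:=\chi_D\nabla\xi-\Pcal\big[\chi_D(\nabla\xi-\Mcal\xi)\big].
\end{equation}
Away from $\p D$, this is the gradient of an analogue of the Cauchy integral of $\xi$.

\begin{lem}\label{lem:G}
Let $\xi$ be admissible.
\begin{itemize}
\item[(i)] If $Y$ is a smooth matrix field in $\Rbb^d$ with $\dv Y=\dv Y^T$, then $\int_D\nabla\xi:(Y-Y^T)\,dx=0$.
\item[(ii)] $G\xi$ takes values in $\Sbb$, and $G\xi=\nabla h$ in $D$ for some $h\in\Hcal$. Moreover,
\begin{equation}\label{NG}
\Ncal(\xi,\xi)=\|G\xi\|^2-2\int_D\nabla\xi:G\xi\,dx .
\end{equation}
\item[(iii)] If $G\xi=0$, then $\xi$ is constant on $\p D$.
\end{itemize}
\end{lem}

\pf The integral in (i) equals $\int_{\Rbb^d}\nabla\wt\xi:(Y-Y^T)\,dx$, which vanishes by integration by parts.

Let $\Gamma$ be the fundamental solution of the Laplacian, and put
$$
w:=\wt\xi+\nabla\Gamma*(\chi_D\dv\xi-\dv\wt\xi).
$$
Then $w\in H^1_{\rm loc}(\Rbb^d)$ and $\nabla w\in L^2(\Rbb^d)$. The matrices $\nabla w$ and $\chi_D\nabla\xi$ have the same trace and the same antisymmetric part, so
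$$
\nabla w-\Mcal w=\chi_D(\nabla\xi-\Mcal\xi).
$$
Since $\Pcal\Mcal w=0$, it follows that $G\xi=\chi_D\nabla\xi-\nabla w$. Thus $G\xi$ takes values in $\Sbb$, and we may take $h=\xi-w$. The matrix $\nabla\xi-\Mcal\xi$ is pointwise orthogonal to $\Sbb$. Therefore
$$
\|\nabla w\|^2=\int_D(\nabla\xi-\Mcal\xi):\nabla w\,dx=\int_D(\nabla\xi-\Mcal\xi):\nabla\xi\,dx=\Ecal(\xi,\xi)+\Ncal(\xi,\xi).
$$
Expanding $\|\nabla w\|^2=\|\chi_D\nabla\xi-G\xi\|^2$ gives \eqref{NG}.

If $G\xi=0$, then $w$ is constant in $D^e$ and $\xi-w$ is constant in $D$. This proves (iii). \qed

\subsection{Proof of Proposition \ref{prop:core}}

Suppose that $p$ is constant in $D$. Then \eqref{id} reads
$$
\Ecal_c(u_A,\phi)=2\theta\,\Ncal(\xi_A,\phi),
$$
and $u_A+\theta\xi_A$ is constant on $\p D$. For $\phi=h\in\Hcal$, \eqref{onH} gives $(1-\mu_c)\Ecal(\xi_A,h)=0$. Since $\mu_c\ne1$, Lemma \ref{lem:G} (ii) yields $\Ncal(\xi_A,\xi_A)=\|G\xi_A\|^2$. The choice $\phi=u_A$ now gives
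$$
\Ecal_c(u_A,u_A)+2\theta^2\|G\xi_A\|^2=0 .
$$
So each $\xi_A$ is constant on $\p D$, and hence in $D$. By \eqref{sumT}, $T$ is constant in $D$, that is, $\nabla\wt T=K$ there.

It follows that $(\p_l\wt T_{ijk})$ is symmetric in all of $\Rbb^d$. In particular, $\wt p:=\tr\wt T$ satisfies $\p_j\wt p_i=\p_l\wt T_{ijl}$. Multiplying by $x_ix_j$ and integrating by parts, we get $(d+1)\int x\cdot\wt p\,dx=2\int x\cdot\wt p\,dx$. Thus, for any choice of the origin,
\begin{equation}\label{moment}
\int_{\Rbb^d}x\cdot\wt p\,dx=0 .
\end{equation}

We show that this is impossible by the argument of \cite[Lemmas 3.1 and 3.2]{JKL}. The matrix $\nabla\wt p$ is symmetric in $\Rbb^d$ and equal to a constant $-B$ in $D$. Since $\dv\wt p$ has zero integral, $\dv\wt p=\chi_\GO-\frac{|\GO|}{|D|}\chi_D$. For any unit vector $e$ we have
$$
\int_{\Rbb^d}|\p_e\wt p|^2dx=\int_{\Rbb^d}\p_e\wt p\cdot\nabla(e\cdot\wt p)\,dx=\int_{\Rbb^d}(\dv\wt p)\,\p_e(e\cdot\wt p)\,dx=|\GO|\,e\cdot Be ,
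$$
where we used that $\wt p=0$ outside $\GO$. The left-hand side is positive because $\wt p$ has compact support and is not identically zero. So $B$ is positive definite, and we can choose the origin so that $\wt p=-Bx$ in $D$.

The function $V:=x\cdot\wt p\in H^1(\Rbb^d)$ is then negative almost everywhere in $D$ and zero outside $\GO$. In the shell $\Delta\wt p=\nabla\dv\wt p=0$, so $\Delta V=2$ there. By the weak maximum principle $V\le0$ in the shell. Hence $\int V\,dx<0$, contrary to \eqref{moment}. \qed

\section{Neutrality to shear fields in three and higher dimensions}\label{sec:three}

\subsection{Test fields and an identity of conductivity type}

We shall choose a test field $\phi_A$ in \eqref{id} for each $A$, in such a way that only the trace $p$ of $T$ remains after summing over $A$. The test fields come from the next lemma, which is false in two dimensions.

\begin{lem}\label{lem:test}
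Let $d\ge3$ and let $X$ be a vector field whose components are harmonic polynomials. There are harmonic polynomials $\Phi_{ijk}$ such that $\Phi_{ijk}=\Phi_{ikj}$, $\Phi_{ijj}=0$, $\p_i\Phi_{ijk}=0$, and
\begin{equation}\label{Phi}
\Phi_{ijk}+\Phi_{jki}+\Phi_{kij}=X_i\delta_{jk}+X_j\delta_{ki}+X_k\delta_{ij}.
\end{equation}
\end{lem}

\pf We may work with complex coefficients and bilinear products, and take real parts at the end. Harmonic polynomials are spanned by the powers $(\zeta\cdot x)^n$ with $\zeta\ne0$ and $\zeta\cdot\zeta=0$. So we may assume that $X=a(\zeta\cdot x)^n$ for a constant vector $a$. We look for $\Phi$ in the form $\Phi^0(\zeta\cdot x)^n$, where $\Phi^0$ is a linear combination of tensors $(\eta_iA_{jk})$ with $\eta\cdot\zeta=0$ and $A\in\Sbb$. All the conditions except \eqref{Phi} then hold.

Condition \eqref{Phi} says that $\Phi^0$ and $(a_i\delta_{jk})$ have the same symmetrization. By duality, it suffices to show that a symmetric tensor $S$ has zero trace whenever
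$$
S_{ijk}\eta_iA_{jk}=0\qquad\text{for all }\eta\in\zeta^\perp,\ A\in\Sbb .
$$
For such $S$ we have $S_{ijk}\eta_i=c(\eta)\delta_{jk}$ with a linear form $c$ on $\zeta^\perp$. The symmetry of $S$ gives $c(\eta)\eta'=c(\eta')\eta$ for all $\eta,\eta'\in\zeta^\perp$. Since $\dim\zeta^\perp=d-1\ge2$, this forces $c=0$. So $S$ is annihilated by $\zeta^\perp$ in each index, which means that it is a multiple of $\zeta\otimes\zeta\otimes\zeta$. Its trace is zero because $\zeta\cdot\zeta=0$. \qed

\begin{lem}\label{lem:cond}
Let $d\ge3$, assume {\rm (N)}, and put
\begin{equation}\label{sigma}
\sigma:=1+\frac{(\mu_c-1)(d+4-4\theta)}{d+1+\mu_c}.
\end{equation}
Then $\sigma\ne1$, and for every harmonic vector field $X\in H^1(D)$,
\begin{equation}\label{cond}
\sigma\,\Ecal(p,X)+\Ncal(p,X)=0 .
\end{equation}
\end{lem}

\pf We have $\sigma\neq1$ because $\mu_c\ne1$ and $\theta<1$.

Suppose first that $X$ is a polynomial. Take $\Phi$ from Lemma \ref{lem:test} and let $(\phi_A)_i:=\Phi_{ijk}A_{jk}$. Then $\phi_A$ is harmonic, $\dv\phi_A=0$, and $\sum_AA_{jk}(\phi_A)_i=\Phi_{ijk}$. Since $\dv\phi_A=0$, we have
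$$
\Ecal_c(u_A,\phi_A)=\mu_c\big(\Ecal(u_A,\phi_A)-\Ncal(u_A,\phi_A)\big),
$$
and on the right-hand side we may replace $u_A$ by $Ap-\theta\xi_A$. Lemma \ref{lem:G} (i) with $Y=\nabla\phi_A$ shows that $\Ncal(\xi_A,\phi_A)=-\Ecal(\xi_A,\phi_A)$. Thus \eqref{id} becomes
\begin{equation}\label{four}
\mu_c\Ecal(p,A\phi_A)+\Ncal(p,A\phi_A)+(1-\mu_c)\big[2\theta\,\Ecal(\xi_A,\phi_A)+\Ncal(Ap,\phi_A)\big]=0 .
\end{equation}

We sum each term over $A$. Contracting $j$ and $k$ in \eqref{Phi} gives
\begin{equation}\label{t1}
\sum_AA\phi_A=\frac{d+2}2X .
\end{equation}
By \eqref{Phi} and the symmetry of $T$,
\begin{equation}\label{t2}
\sum_A\Ecal(\xi_A,\phi_A)=\int_D\p_lT_{ijk}\,\p_l\Phi_{ijk}\,dx=\Ecal(p,X).
\end{equation}
For the last term, let $Z_{kj}:=\p_l\Phi_{jlk}-2\p_jX_k$. Then $\dv Z=0$. Applying $\p_i$ to \eqref{Phi}, we find
$$
Z+Z^T=(\dv X)I-\nabla X-\nabla X^T .
$$
The right-hand side has zero divergence, so $\dv Z^T=0$ as well. Lemma \ref{lem:G} (i) now gives $2\int_D\nabla p:Z\,dx=\Ncal(p,X)-\Ecal(p,X)$. Therefore
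\begin{equation}\label{t3}
\sum_A\Ncal(Ap,\phi_A)=-\int_D\p_jp_k\,\p_l\Phi_{jlk}\,dx=-\frac32\Ecal(p,X)-\frac12\Ncal(p,X).
\end{equation}
Combining \eqref{four}--\eqref{t3}, we arrive at
$$
\big[(d+2)\mu_c+(1-\mu_c)(4\theta-3)\big]\Ecal(p,X)+(d+1+\mu_c)\Ncal(p,X)=0,
$$
which is \eqref{cond}.

The general case follows by Runge's argument. The left-hand side of \eqref{cond}, as a functional of $X$, is a vector distribution $\ell\in H^{-1}(\Rbb^d)$ supported in $\ol D$. It annihilates harmonic polynomials. So $\Gamma*\ell\in H^1_{\rm loc}(\Rbb^d)$ vanishes near infinity, and hence in $D^e$. Thus $\Gamma*\ell\in H^1_0(D)$, and $\ell(X)=-\Ecal(\Gamma*\ell,X)=0$ for every harmonic $X\in H^1(D)$. \qed

\medskip

The bulk modulus of the core has disappeared from \eqref{cond}, and $\sigma$ plays the part of the conductivity of the core relative to the shell. Unlike a true conductivity, it is negative when $\theta<3/4$ and $\mu_c$ is small.

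\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:aniso}}

The two theorems are consequences of the following proposition.

\begin{prop}\label{prop:const}
If $d\ge3$ and {\rm (N)} holds, then $p$ is constant in $D$.
\end{prop}

\pf For $X=h\in\Hcal$, \eqref{cond} and \eqref{onH} give $(\sigma-1)\Ecal(p,h)=0$. By Lemma \ref{lem:G} (ii),
\begin{equation}\label{Np}
\int_D\nabla p:Gp\,dx=0,\qquad N:=\Ncal(p,p)=\|Gp\|^2\ge0 .
\end{equation}
Since $p$ is harmonic in $D$, Lemma \ref{lem:G} (iii) shows that it suffices to prove $N=0$. If $\sigma\ge0$, this follows from \eqref{cond} with $X=p$. We assume from now on that $\sigma<0$. Then $\mu_c<1$ by \eqref{sigma}.

We first compute the total energy. A pointwise computation with \eqref{sum} gives
\begin{equation}\label{NAA}
\sum_A\Ncal(Ap,Ap)=-\Big(\frac12+\frac1d\Big)N .
\end{equation}
By \eqref{sumT}, the $(i,j)$ entry of $\sum_AA\,\Mcal\xi_A$ is
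$$
\p_lT_{jil}-\frac1d\p_ip_j-\p_lT_{lij}+\frac1d\delta_{ij}\dv p .
$$
The terms containing $T$ cancel, so
\begin{equation}\label{AM}
\sum_AA\,\Mcal\xi_A=-\frac1d\Mcal p,\qquad\text{and hence}\qquad\sum_A\Ncal(Ap,\xi_A)=-\frac1dN .
\end{equation}
Now take $\phi=u_A$ in \eqref{id} and sum over $A$. By \eqref{trace} and \eqref{gamma},
$$
\sum_A\Big[\Ecal_c(u_A,u_A)+\Ncal(Ap,Ap)-3\theta\,\Ncal(Ap,\xi_A)+2\theta^2\Ncal(\xi_A,\xi_A)\Big]+\gamma N=0 .
$$
Using \eqref{NAA}, \eqref{AM} and $\Ecal_c(u_A,u_A)\ge0$, we obtain
\begin{equation}\label{energy}
2\theta^2\sum_A\Ncal(\xi_A,\xi_A)+\Big(\frac d2-\frac2d-\theta+\frac{4\theta}d\Big)N\le0 .
\end{equation}

It remains to bound the first term from below. Let $h\in\Hcal$. Since $Ah$ is harmonic, \eqref{cond} gives $\Ncal(p,Ah)=-\sigma\Ecal(Ap,h)$. So \eqref{id} with $\phi=h$, together with \eqref{onH} and \eqref{trace}, yields
\begin{equation}\label{beta}
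\theta\,\Ecal(\xi_A,h)=\beta\,\Ecal(Ap,h),\qquad
\beta:=\frac{1+\sigma-2\mu_c}{2(1-\mu_c)}=1-\frac{d+4-4\theta}{2(d+1+\mu_c)} .
\end{equation}
The first expression shows that $\beta<1/2$, because $\sigma<0\le\mu_c<1$. The second shows that $\beta>0$.

Let $R:=\chi_D\nabla p-\Pcal(\chi_D\nabla p)$. By \eqref{G}, \eqref{sumT} and \eqref{AM},
\begin{equation}\label{AG}
\sum_AA\,G\xi_A=\Big(1-\frac1d\Big)R-\frac1d\Pcal(\chi_D\Mcal p)=R-\frac1dGp .
\end{equation}
Both $\chi_D\nabla p$ and $Gp$ differ from $R$ by gradients, and $R$ is orthogonal to gradients. So
\begin{equation}\label{R}
\langle\chi_D\nabla p,R\rangle=\langle Gp,R\rangle=\|R\|^2 .
\end{equation}
Choose $h$ in \eqref{beta} with $\nabla h=G\xi_A$ in $D$, and sum over $A$. By \eqref{AG}, \eqref{R} and \eqref{Np},
$$
\theta\sum_A\int_D\nabla\xi_A:G\xi_A\,dx=\beta\int_D\nabla p:\Big(R-\frac1dGp\Big)dx=\beta\|R\|^2 .
$$
It then follows from \eqref{NG} that
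\begin{equation}\label{Nxi}
\theta^2\sum_A\Ncal(\xi_A,\xi_A)=\theta^2\sum_A\|G\xi_A\|^2-2\theta\beta\|R\|^2 .
\end{equation}

Let $F^\circ$ denote the orthogonal projection of a matrix $F$ onto $\Sbb$. For $W\in\Sbb$, \eqref{sum} gives
$$
\sum_A|(AW)^\circ|^2=\sum_A\Big[\frac12|AW|^2+\frac12\tr(AWAW)-\frac1d(A:W)^2\Big]=c_d|W|^2,
$$
where $c_d:=\frac{d+2}4-\frac2d>0$. Since $G\xi_A$ and $Gp$ take values in $\Sbb$, we get from \eqref{AG} and \eqref{R} that
\begin{align*}
0&\le\sum_A\big\|\theta\,G\xi_A-\beta(A\,Gp)^\circ\big\|^2\\
&=\theta^2\sum_A\|G\xi_A\|^2-2\theta\beta\Big(\|R\|^2-\frac Nd\Big)+\beta^2c_dN .
\end{align*}
Comparing this with \eqref{Nxi} and using $0<\beta<1/2$, we find
$$
\theta^2\sum_A\Ncal(\xi_A,\xi_A)\ge-\Big(\frac{2\theta\beta}d+\beta^2c_d\Big)N\ge-\Big(\frac\theta d+\frac{c_d}4\Big)N .
$$
Inserting this in \eqref{energy} gives
$$
\Big[\frac{3d-2}8-\frac1d-\theta\Big(1-\frac2d\Big)\Big]N\le0 .
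$$
Since $\theta<1$, the bracket is larger than its value at $\theta=1$, which is $\frac{(3d-4)(d-2)}{8d}>0$. Hence $N=0$. \qed

\medskip
\noindent{\sl Proofs of Theorems \ref{thm:main} and \ref{thm:aniso}}.
By Propositions \ref{prop:core} and \ref{prop:const}, condition (N) never holds when $d\ge3$. So neither case of Lemma \ref{lem:N} can occur. This proves Theorem \ref{thm:aniso} and the necessity in Theorem \ref{thm:main}. The sufficiency was noted in the introduction. \qed

\section{Neutrality to shear fields in two dimensions}\label{sec:two}

\subsection{Complex form of the identity in the core}

Let $d=2$ and assume (N). We identify vectors with complex numbers and write $\p=\p/\p z$, $\pb=\p/\p\ol z$. The domain $D$ is simply connected because $D^e$ is connected. Each $A\in\Sbb$ acts as $z\mapsto b\ol z$ for a complex number $b$, and $b=1/\sqrt2,\ i/\sqrt2$ give an orthonormal basis. Since $\xi_A$ is real linear in $b$ and $\sum_AA\xi_A=p/2$ by \eqref{sumT}, we can write
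$$
\xi_A=\frac12(bf+\ol bg),\qquad f=\ol p .
$$
The functions $f$ and $g$ are harmonic in $D$ and depend only on $\GO$ and $D$.

In this notation
\begin{align*}
\Ncal(u,\phi)&=2\re\int_D\big(\p u\,\ol{\p\phi}-\pb u\,\ol{\pb\phi}\big)dx,\\
\Ecal_c(u,\phi)&=4\re\int_D\big(\kappa_c(\re\p u)\ol{\p\phi}+\mu_c\pb u\,\ol{\pb\phi}\big)dx .
\end{align*}
The first formula shows that $\Ncal(p,A\phi)=-\Ncal(Ap,\phi)$, so these two terms cancel in \eqref{id}. Using \eqref{id} for both $\phi$ and $i\phi$, we obtain
\begin{equation}\label{cid}
\int_D\Big[(\kappa_c\re\p u_A-\theta\,\p\xi_A)\,\ol{\p\phi}+\pb(\mu_cu_A+\theta\xi_A)\,\ol{\pb\phi}\Big]dx=0,\qquad\phi\in H^1(D).
\end{equation}
By \eqref{trace} and $\theta=\kappa_s/(\kappa_s+1)$, there is $\psi\in H^1_0(D)$ such that
\begin{equation}\label{F}
\mu_cu_A+\theta\xi_A=F+\psi,\qquad F:=\frac\theta2\big(\alpha bf+(1-\mu_c)\ol bg\big),\qquad\alpha:=1+\mu_c+\frac{2\mu_c}{\kappa_s}.
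\end{equation}

Let $\Pi$ be the orthogonal projection of $L^2(D)$ onto its analytic functions, and let $\Fcal h:=\Pi\ol h$ for analytic $h\in L^2(D)$. This antilinear operator was introduced by Friedrichs \cite{Fr}. It satisfies $(\Fcal h,k)_{L^2(D)}=(\Fcal k,h)_{L^2(D)}$, and hence
\begin{equation}\label{Fried}
0\le(\Fcal^2h,h)_{L^2(D)}=\|\Fcal h\|_{L^2(D)}^2\le\|h\|_{L^2(D)}^2 .
\end{equation}
The last inequality is strict unless $\ol h$ is analytic, that is, unless $h$ is constant.

\subsection{Proof of Theorem \ref{thm:two}}

By Lemma \ref{lem:N}, condition (N) holds. Take $\phi=\ol h$ in \eqref{cid}, where $h\in H^1(D)$ is analytic. This gives $\int_D(\pb F)\,h'\,dx=0$. Since $F$ is harmonic and $D$ is simply connected, we can choose $h'$ to be the complex conjugate of $\pb F$. So $F$ is analytic for every $b$, and therefore $f$ and $g$ are analytic in $D$.

Since $\psi\in H^1_0(D)$, we have $\int_D\pb\psi\,\ol{\pb\phi}\,dx=\int_D\p\psi\,\ol{\p\phi}\,dx$. The functions $\p\phi$ are dense in $L^2(D)$, so \eqref{cid} reduces to
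\begin{equation}\label{pointwise}
\kappa_c\re\p u_A=\theta\xi_A'-\p\psi\quad\text{in }D.
\end{equation}
By \eqref{F} the right-hand side equals $F'-\mu_c\p u_A$. Hence $(\kappa_c+\mu_c)\re\p u_A=\re F'$. We insert this in \eqref{pointwise} and apply $\Pi$. As $\Pi\p\psi=0$, the result is
$$
F'+\Fcal F'=2\theta\Big(1+\frac{\mu_c}{\kappa_c}\Big)\xi_A' .
$$
By \eqref{s}, $\mu_c(\kappa_c^{-1}-\kappa_s^{-1})=s(1-\mu_c)$. Comparing the coefficients of $b$ and $\ol b$, we obtain
\begin{equation}\label{eigen}
\Fcal g'=(1+2s)f',\qquad\Fcal f'=rg',
\end{equation}
where
$$
r:=\frac{1+\mu_c+2\mu_c/\kappa_c}{\alpha}=1+\frac{2s(1-\mu_c)}\alpha>0 .
$$

By Proposition \ref{prop:core}, $f'$ is not identically zero. So the first identity in \eqref{eigen} determines $s$ in terms of $\GO$ and $D$. By \eqref{zeromean}, $f'$ has mean zero, so it is not constant. Since $\Fcal^2f'=r(1+2s)f'$, it follows from \eqref{Fried} that
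$$
0\le r(1+2s)<1 .
$$
The first inequality gives $s\ge-1/2$. The second gives $s<0$, because
$$
r(1+2s)-1=\frac{4s}\alpha\Big(1+\frac{\mu_c}{\kappa_c}\Big).
$$
Finally, if $(\mu_c-\mu_s)(\kappa_c-\kappa_s)\ge0$, then $s\ge0$, which has just been excluded. \qed

\section*{Conclusion}

We have shown that in three and higher dimensions a single isotropic coating cannot make an inclusion neutral to all shear fields, whatever the shapes and the moduli, apart from the trivial case of equal shear moduli. So Hashin's coated sphere construction for the bulk modulus cannot be adapted to all shear fields by a change of shape. In two dimensions the same holds when the ratio \eqref{s} lies outside $[-1/2,0)$, and for each shape it holds for all but at most one value of this ratio. Two questions remain open. The first is whether this last value can be excluded. The second is whether a coated inclusion with little symmetry can be neutral to a single shear field.

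\begin{thebibliography}{00}

\bibitem{AA} G. Allaire and S. Aubry, On optimal microstructures for a plane shape optimization problem, Struct. Optim. 17 (1999), 86--94.

\bibitem{AKLL} H. Ammari, H. Kang, H. Lee and M. Lim, Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: The conductivity problem, Comm. Math. Phys. 317 (2013), 253--266.

\bibitem{CL} R.M. Christensen and K.H. Lo, Solutions for effective shear properties in three phase sphere and cylinder models, J. Mech. Phys. Solids 27 (1979), 315--330.

\bibitem{fielding} S.M. Fielding, Simple and effective mechanical cloaking, J. Mech. Phys. Solids 192 (2024), 105824.

\bibitem{FM} G.A. Francfort and F. Murat, Homogenization and optimal bounds in linear elasticity, Arch. Rational Mech. Anal. 94 (1986), 307--334.

\bibitem{Fr} K. Friedrichs, On certain inequalities and characteristic value problems for analytic functions and for functions of two variables, Trans. Amer. Math. Soc. 41 (1937), 321--364.

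\bibitem{hashin} Z. Hashin, The elastic moduli of heterogeneous materials, J. Appl. Mech. 29 (1962), 143--150.

\bibitem{HR} Z. Hashin and B.W. Rosen, The elastic moduli of fiber-reinforced materials, J. Appl. Mech. 31 (1964), 223--232.

\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, J. Appl. Phys. 33 (1962), 3125--3131.

\bibitem{JKL} Y.-G. Ji, H. Kang and H. Lee, A characterization of confocal ellipsoids by Newtonian potentials and neutral inclusion problem, arXiv:2612.29029.

\bibitem{kang} H. Kang, On coated inclusions neutral to bulk strain fields in two dimensions, Rend. Istit. Mat. Univ. Trieste 48 (2016), 353--367.

\bibitem{KL} H. Kang and H. Lee, Coated inclusions of finite conductivity neutral to multiple fields in two-dimensional conductivity or anti-plane elasticity, European J. Appl. Math. 25 (2014), 329--338.

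\bibitem{KLS} H. Kang, H. Lee and S. Sakaguchi, An over-determined boundary value problem arising from neutrally coated inclusions in three dimensions, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 1193--1208.

\bibitem{Ma} E.H. Mansfield, Neutral holes in plane sheet: reinforced holes which are elastically equivalent to the uncut sheet, Quart. J. Mech. Appl. Math. 6 (1953), 370--378.

\bibitem{milton} G.W. Milton, {\sl The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{MS} G.W. Milton and S.K. Serkov, Neutral coated inclusions in conductivity and anti-plane elasticity, Proc. R. Soc. Lond. A 457 (2001), 1973--1997.

\bibitem{NP} A.N. Norris and W.J. Parnell, Static elastic cloaking, low frequency elastic wave transparency and neutral inclusions, arXiv:1910.12866.

\end{thebibliography}
\end{document}
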